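# Double Hölder regularity of the hydrodynamic pressure: the sharp condition on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\in C^\theta$ be a divergence-free vector field tangent to the boundary of a bounded domain $\Omega\subset\mathbb R^d$. For $\theta\le\frac12$, its pressure was known to lie in the Hölder–Zygmund space $C^{2\theta}_*(\overline\Omega)$ when $\Omega$ is simply connected and of class $C^{2,1}$. We show that a boundary of class $C_*^{1+2\theta}$ suffices, for every $\theta\in(0,1)$ and any topology. Among $C^{1,\theta}$ domains this condition is also necessary. We construct the pressure in every Lipschitz domain, show that it is $C^\theta$ in all $C^1$ domains and all convex domains, and find its optimal Hölder exponent in $C^{1,\alpha}$ domains.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded connected Lipschitz domain with outer normal $n$. For $0<\theta<1$ let
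$$X^\theta=\{u\in C^\theta(\overline\Omega;\mathbb R^d):\ \operatorname{div}u=0\text{ in }\Omega,\quad u\cdot n=0\text{ a.e. on }\partial\Omega\}.$$
For $p\in C(\overline\Omega)$ and $u\in X^\theta$ define two distributions on $\mathbb R^d$:
$$\mathcal Lp(\varphi)=-\int_\Omega p\,\Delta\varphi+\int_{\partial\Omega}p\,\partial_n\varphi,\qquad \Lambda_u(\varphi)=\int_\Omega u\otimes u:\nabla^2\varphi .$$
A *pressure* of $u$ is a function $p\in C(\overline\Omega)$ of mean zero such that
$$\mathcal Lp=\Lambda_u. \tag{1.1}$$
This is the weak form, used in [DLS1, DLS2], of the problem $-\Delta p=\operatorname{div}\operatorname{div}(u\otimes u)$, $\partial_np=u\otimes u:\nabla n$. We will see that there is exactly one pressure $p_u$, and that it is the pressure of the Euler equations (Proposition 7.1).

For $0<\sigma<2$, let $C^\sigma_*(\mathbb R^m)$ be the space of bounded continuous functions with
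$$|f(x+y)+f(x-y)-2f(x)|\le C|y|^\sigma,$$
and let $C^\sigma_*(\overline\Omega)$ be the space of restrictions. This is $C^\sigma$ for $\sigma<1$, the Zygmund class for $\sigma=1$, and $C^{1,\sigma-1}$ for $\sigma>1$. We say that $\Omega$ is of class $C^{1+\sigma}_*$ if it is locally the region above the graph of a function $h$ with $\nabla h\in C^\sigma_*$.

### Previous results

On $\mathbb R^d$ and $\mathbb T^d$, double regularity is due to Silvestre [Si], Isett [I] and Colombo–De Rosa [CD]. For $\theta=\frac12$ see Constantin [C] and [DLS2]. In bounded domains, the best results known to me are the following.

* Bardos–Titi [BT2] proved $p\in C^\theta$ in simply connected planar $C^2$ domains. Bardos–Boutros–Titi [BBT] proved it in three-dimensional $C^3$ domains.
* De Rosa–Latocca–Stefani [DLS1] treated simply connected $C^{2,\alpha}$ domains in every dimension. They proved $p\in C^\theta$ for $\theta\le\frac12$, and $p\in C^{1,\min\{\alpha,2\theta-1\}}$ for $\theta>\frac12$.
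* The same authors [DLS2] later proved $p\in C^{2\theta}_*$ for $\theta\le\frac12$ in simply connected $C^{2,1}$ domains. They remark that already $C^2$ domains might need a different approach.
* Li–Wang [LW] treated $C^2$ domains for $d\ge3$ and $\theta<\frac12$. Their $C^{2\theta}$ estimate is an interior one, with a constant that degenerates at the boundary.

### New results

**Theorem A.** *Let $0<\theta<1$ and $0<\sigma\le2\theta$.*

1. *If $\Omega$ is of class $C_*^{1+\sigma}$, then $\|p_u\|_{C^\sigma_*(\overline\Omega)}\le C\|u\|^2_{C^\theta}$ for all $u\in X^\theta$.*
2. *If $\Omega$ is of class $C^{1,\theta}$ and $p_u\in C^\sigma_*(\overline\Omega)$ for all $u\in X^\theta$, then $\Omega$ is of class $C^{1+\sigma}_*$.*
3. *Let $d=2$ and let $\Omega$ be merely Lipschitz. If $p_u\in C^\sigma_*(\overline\Omega)$ for one $u\in X^\theta$, then $\partial\Omega$ is of class $C^{1+\sigma}_*$ near every boundary point where $u\ne0$.*

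Taking $\sigma=2\theta$ gives the following conditions for double regularity.

| Range | Previously sufficient | Necessary and sufficient among $C^{1,\theta}$ domains |
|---|---|---|
| $\theta<\frac12$ | $C^{2,1}$, simply connected | $C^{1,2\theta}$ |
| $\theta=\frac12$ | $C^{2,1}$, simply connected | $C^2_*$ (weaker than $C^{1,1}$) |
| $\theta>\frac12$ | $C^{2,2\theta-1}$, simply connected | $C^{2,2\theta-1}$ |

The main novelty is the range $\sigma\le1$, where the curvature of the boundary may be only a distribution. For $\sigma>1$, part 1 removes the topological hypothesis from [DLS1]. Necessity in that range was already indicated in [DLS1, DLS2] on the basis of the classical boundary condition.

For rougher domains we need the Hölder exponent of the linear Neumann problem. Put $D=2\operatorname{diam}\Omega$ and $\Omega(x,r)=\Omega\cap B(x,r)$. Call $w\in H^1(\Omega)$ *Neumann-harmonic in* a ball $B$ if $\int_\Omega\nabla w\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(B)$. Let $\beta(\Omega)$ be the supremum of those $\beta\in(0,1)$ for which
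$$\|\nabla w\|_{L^2(\Omega(x,r))}\le C\,(r/R)^{\frac d2-1+\beta}\,\|\nabla w\|_{L^2(\Omega(x,R))} \tag{1.2}$$
whenever $x\in\overline\Omega$, $0<r\le R\le D$, and $w$ is Neumann-harmonic in $B(x,R)$. One has $\beta(\Omega)>0$ always, $\beta(\Omega)>\frac12$ if $d=2$, and $\beta(\Omega)=1$ if $\Omega$ is $C^1$ or convex (Lemma 2.1).

For $a\in\mathbb R^d$ set
$$Q_a(\varphi)=\int_{\partial\Omega}(a\cdot n)(a\cdot\nabla\varphi).$$
Let $K_\sigma(u)\in[0,\infty]$ be the least $K$ such that
$$|Q_{u(z)}(\varphi)|\le Kr^{d+\sigma}\|\nabla^2\varphi\|_\infty\qquad\text{for all }z\in\partial\Omega,\ r>0,\ \varphi\in C_c^\infty(B(z,r)).$$

**Theorem B.** *Let $\Omega$ be Lipschitz. Every $u\in X^\theta$ has exactly one pressure $p_u$. For $0<\sigma<\beta(\Omega)$ the following hold.*

1. *If $\sigma\le\theta$, then $\|p_u\|_{C^\sigma}\le C\|u\|_\infty[u]_{C^\sigma}$.*
2. *If $\sigma\le2\theta$, then $p_u\in C^\sigma(\overline\Omega)$ if and only if $K_\sigma(u)<\infty$. More precisely,*
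$$\|p_u\|_{C^\sigma}+[u]_{C^\theta}^2\simeq K_\sigma(u)+[u]_{C^\theta}^2 .$$
3. *If $\Omega$ is a convex polytope and $\theta<\frac12$, then $\|p_u\|_{C^{2\theta}}\le C\|u\|_{C^\theta}^2$.*

Thus the $C^\theta$ estimate of [DLS1, Theorem 1.1(i)] holds for every $\theta\in(0,1)$ in all $C^1$ domains and all convex domains. It also holds for $\theta\le\frac12$ in all planar Lipschitz domains. Part 2 shows that, below $\beta(\Omega)$, the only obstruction to double regularity lies in the boundary values of $u$. Part 3 shows that the hypothesis $C^{1,\theta}$ in Theorem A(2) cannot be dropped.

**Corollary C.** *Let $\alpha,\theta\in(0,1)$ and $s=\min\{2\theta,\max\{\theta,\alpha\}\}$. In every $C^{1,\alpha}$ domain, $p_u\in C^s(\overline\Omega)$ for all $u\in X^\theta$. This fails for every exponent larger than $s$, even among convex $C^{1,\alpha}$ domains.*

Section 7 shows that the loss of regularity occurs for steady Euler flows, and that for $\theta=\frac12$ the pressure need not be Lipschitz.

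### Method

Subtracting constants from $u$ inside the quadratic term is an idea from [Si, C, CD, DLS1]. Doing so in both factors in a bounded domain produces exactly one extra term, $Q_a$. In a boundary chart, its leading part is the second derivative of the graph in the direction of the velocity. Both directions of Theorem A come from this identity.

The linear theory in Section 3 is in the spirit of Dahlberg–Kenig [DK] and Fabes–Mendez–Mitrea [FMM]. We prove the version we need directly.

## 2. Preliminaries

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $\Omega$ and the exponents unless stated otherwise. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $f_\Omega$ be the mean of $f$. For $g\in L^2(\Omega)$ of mean zero, $Ng$ is the mean-zero function $v\in H^1(\Omega)$ with
$$\int_\Omega\nabla v\cdot\nabla\phi=\int_\Omega g\phi\qquad\text{for all }\phi\in H^1(\Omega).$$

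Fix $r_0\in(0,D)$ and finitely many orthonormal coordinate systems $x=(x',x_d)$, each with an $M$-Lipschitz function $h$ on $\mathbb R^{d-1}$, such that for each $z\in\partial\Omega$ one of them satisfies
$$\Omega\cap B(z,8r_0)=\{x_d>h(x')\}\cap B(z,8r_0).$$
We call this a *chart at $z$*. On $B(z,4r_0)$ one has $\delta\le|x_d-h(x')|\le(1+M)\delta$. If $\Omega$ is smoother, the functions $h$ are chosen accordingly.

We use four standard facts.

**(F1) Lipschitz geometry.** For $x\in\overline\Omega$ and $r\le D$, the set $\Omega(x,r)$ contains a ball of radius $\simeq r$. For every ball $B$ of radius $r$,
$$\mathcal H^{d-1}(\partial\Omega\cap B)\lesssim r^{d-1},\qquad |B\cap\{\delta<t\}|\lesssim tr^{d-1}.$$
There is $\kappa\ge1$ such that any $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a curve of length at most $\kappa|x-y|$, and
$$\inf_c\|w-c\|_{L^2(\Omega(x,r))}\lesssim r\|\nabla w\|_{L^2(\Omega(x,\kappa r))}.$$
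Integration along vertical lines in the charts gives, for $t>0$ and $0<\sigma<1$,
$$\int_{\partial\Omega}|w|+\frac1t\int_{\Omega\cap\{\delta<t\}}|w|+\int_\Omega\delta^{\sigma-1}|w|\lesssim\|w\|_{W^{1,1}(\Omega)}. \tag{2.1}$$

**(F2) Campanato's characterization** (see [DS, JW]). For $0<\sigma<2$ and $q\in\{1,\infty\}$,
$$\|f\|_{C^\sigma_*(\overline\Omega)}\simeq\|f\|_{L^1}+\sup_{x\in\overline\Omega,\ r\le D}\ r^{-\sigma-d/q}\inf_{\deg\ell\le\lfloor\sigma\rfloor}\|f-\ell\|_{L^q(\Omega(x,r))},$$
where $\ell$ ranges over polynomials. If $\sigma<1$ and $f_\Omega=0$, the term $\|f\|_{L^1}$ may be dropped. Functions in $C^\sigma_*(\mathbb R^m)$ have such polynomial approximations on every ball.

An *atom of order $k$ at $(x_0,r)$*, where $x_0\in\overline\Omega$ and $r\le D$, is a function $g$ on $\Omega$ that vanishes outside $B(x_0,r)$, satisfies $|g|\le r^{-d}$, and is orthogonal to polynomials of degree at most $k$. By duality, the supremum of $|\int fg|$ over these atoms equals $r^{-d}\inf_{\deg\ell\le k}\|f-\ell\|_{L^1(\Omega(x_0,r))}$.

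**(F3) The conormal Schauder estimate** (see [L, Chapter 5]). Let $\Omega$ be $C^{1,\gamma}$ with $0<\gamma<1$, and let $y\in\overline\Omega$, $R\le D$. If $w\in H^1(\Omega)$ satisfies $\int_\Omega\nabla w\cdot\nabla\phi=\int_\Omega g\phi$ for all $\phi\in C_c^\infty(B(y,R))$, then
$$\|\nabla w\|_{L^\infty(\Omega(y,R/2))}+R^\gamma[\nabla w]_{C^\gamma(\Omega(y,R/2))}\lesssim R^{-d/2}\|\nabla w\|_{L^2(\Omega(y,R))}+R\|g\|_{L^\infty(\Omega(y,R))}.$$

**(F4) One-sided mollification.** Take a finite smooth partition of unity $\{\eta_j\}$ near $\overline\Omega$ with small supports. Take mollifiers $\rho^j\in C_c^\infty(B(0,1))$ supported in cones, so that $x+ty\in\Omega$ for $x\in\overline\Omega\cap\operatorname{supp}\eta_j$, $y\in\operatorname{supp}\rho^j$ and small $t>0$. Extending $f$ by zero, put
$$S_tf(x)=\sum_j\eta_j(x)\int f(x+ty)\rho^j(y)\,dy\ \in C_c^\infty(\mathbb R^d).$$
On $\overline\Omega\cap\operatorname{supp}\eta_j$ the $j$-th average commutes with derivatives. Hence, as $t\to0$:

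* $S_tf\to f$ in each space $C^k(\overline\Omega)$ or $W^{k,q}(\Omega)$, $q<\infty$, that contains $f$.
* $\Delta S_tf\to\Delta f$ in $L^2(\Omega)$ if $f\in H^1(\Omega)$ and $\Delta f\in L^2(\Omega)$.
* $\operatorname{div}S_tV\to\operatorname{div}V$ in $L^1(\Omega)$ if $V\in C(\overline\Omega;\mathbb R^d)$ and $\operatorname{div}V\in L^1(\Omega)$. So the divergence theorem holds for such $V$.

In particular, (1.1) may be tested with any $\varphi\in C^1(\overline\Omega)\cap W^{2,1}(\Omega)$. Also $\int_\Omega u\cdot\nabla\phi=0$ for $u\in X^\theta$ and smooth $\phi$.

**Lemma 2.1.** *One has $\beta(\Omega)>0$. If $\Omega$ is $C^1$ or convex, then $\beta(\Omega)=1$. If $d=2$, then $\beta(\Omega)>\frac12$.*

*Proof.* These facts are known, and we recall the reasons. By the interior estimate for harmonic functions, it suffices to prove (1.2) for small balls centred at a point $z\in\partial\Omega$.

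Flatten the boundary by $x\mapsto(x',x_d-h(x'))$ and reflect $w$ evenly. The result solves a uniformly elliptic divergence-form equation. The De Giorgi–Nash theorem and Caccioppoli's inequality give (1.2) for some $\beta>0$.

If $\Omega$ is $C^1$, choose coordinates with $\nabla h(z')=0$. On small balls the coefficients are then arbitrarily close to the identity, uniformly in $z$. Comparison with harmonic functions [G, Chapter III] gives every $\beta<1$.

If $\Omega$ is convex, [BL, Theorem 1.1] with $p=2$ gives $\sup_{\Omega(z,R/4)}|\nabla w|^2\lesssim R^{-d}\int_{\Omega(z,R)}|\nabla w|^2$. This implies (1.2) for every $\beta<1$.

If $d=2$, the field $1_\Omega\nabla w$ is divergence-free in $B(z,R)$, so it equals $\nabla^\perp w^*$ for some $w^*\in H^1(B(z,R))$. The function $w^*$ is harmonic in $\Omega(z,R)$, and we may normalize it to vanish on $B(z,cR)\setminus\Omega$. This last set contains a sector of fixed opening with vertex $z$. Comparison with a homogeneous harmonic function in a sector of opening $\pi/\beta<2\pi$ gives
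$$|w^*(x)|\lesssim(|x-z|/R)^\beta\|\nabla w\|_{L^2(\Omega(z,R))}\quad\text{on }B(z,cR/2),$$
with $\beta>\frac12$. Caccioppoli's inequality gives (1.2). ∎

## 3. The linear problem in a Lipschitz domain

We first show that the energy of a Neumann solution does not concentrate at the boundary. The proof uses Nirenberg's translation method, as in Savaré [Sa].

**Lemma 3.1.** *Let $v=Ng$ and $0<R\le D$. Let $A\subset\Omega$ be measurable with diameter at most $8R$, and put*
$$E=\int_{\{x\in\Omega:\ \operatorname{dist}(x,A)<R\}}\big(|\nabla v|^2+R^2g^2\big).$$
*Then, for $t>0$ and $0<\sigma<1$,*
$$\int_{A\cap\{\delta<t\}}|\nabla v|^2\lesssim\frac tR\,E,\qquad\int_A\delta^{\sigma-1}|\nabla v|\lesssim R^{\sigma-1+d/2}E^{1/2}. \tag{3.1}$$

*Proof.* Let $s=cR$, with $c=c(\Omega)$ so small that $s\le\min\{r_0,R/5\}$. For the first estimate we may assume $\tau:=(1+M)t\le s/2$, since otherwise it is trivial. Then $A\cap\{\delta<t\}$ is covered by boundedly many balls $B(z,s)$ that meet $A$ and have $z\in\partial\Omega$. Fix one of them and a chart at $z$.

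Take $0\le\eta\le1$ in $C_c^\infty(B(z,2s))$ with $\eta=1$ on $B(z,s)$ and $|\nabla\eta|\lesssim1/R$. Put $v^\tau(x)=v(x+\tau e_d)$. Then
$$\|v^\tau-v\|_{L^2(\Omega(z,2s))}\le\tau\|\nabla v\|_{L^2(\Omega(z,3s))}.$$
Testing the equation with $\eta(v^\tau-v)$ gives
$$\int_\Omega\eta\,\nabla v\cdot\nabla(v^\tau-v)=\int_\Omega(g\eta-\nabla\eta\cdot\nabla v)(v^\tau-v)\ge-C\frac\tau RE .$$
Since $2\nabla v\cdot\nabla(v^\tau-v)\le|\nabla v^\tau|^2-|\nabla v|^2$, a change of variables yields
$$\int_\Omega\eta|\nabla v|^2\le\int_{\{x_d>h+\tau\}}\eta(x-\tau e_d)|\nabla v|^2+C\frac\tau RE\le\int_{\{x_d>h+\tau\}}\eta|\nabla v|^2+C\frac\tau RE .$$
Thus $\int_{\{h<x_d<h+\tau\}}\eta|\nabla v|^2\lesssim\tau E/R$, which proves the first estimate.

By that estimate, (F1) and Cauchy–Schwarz,
$$\int_{A\cap\{t/2\le\delta<t\}}\delta^{\sigma-1}|\nabla v|\lesssim t^{\sigma-1}(tR^{d-1})^{1/2}(tE/R)^{1/2}=t^\sigma R^{d/2-1}E^{1/2}.$$
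Sum over $t=2^{-j}R$, $j\ge0$, and use Cauchy–Schwarz on $A\cap\{\delta\ge R\}$. ∎

**Lemma 3.2 (uniqueness).** *If $p\in C(\overline\Omega)$ and $\mathcal Lp=0$, then $p$ is constant.*

*Proof.* Let $g=p-p_\Omega$, $v=Ng$ and $v_t=S_tv$. By (F4), $v_t\to v$ in $H^1$ and $-\Delta v_t\to g$ in $L^2$. Hence, for smooth $\phi$,
$$\int_{\partial\Omega}\phi\,\partial_nv_t=\int_\Omega(\nabla v_t\cdot\nabla\phi+\phi\,\Delta v_t)\to0 .$$
By Cauchy–Schwarz and Fubini's theorem,
$$\int_{\partial\Omega}|\nabla v_t|^2\lesssim\frac1t\int_{\Omega\cap\{\delta<t\}}(|\nabla v|^2+v^2).$$
The right side stays bounded as $t\to0$, by Lemma 3.1 with $A=\Omega$ and by (2.1) applied to $v^2$. Therefore $\partial_nv_t\rightharpoonup0$ in $L^2(\partial\Omega)$. It follows that $0=\mathcal Lp(v_t)\to\int pg=\int g^2$. ∎

Next let $g$ be an atom at $(x_0,r)$ and let $v=Ng$. By Poincaré's inequality,
$$\Big|\int gw\Big|\lesssim r^{1-d/2}\|\nabla w\|_{L^2(\Omega(x_0,\kappa r))}\quad\text{for }w\in H^1(\Omega),\qquad\text{so}\qquad\|\nabla v\|_2\lesssim r^{1-d/2}. \tag{3.2}$$
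Put $I(R)=\|\nabla v\|_{L^2(\Omega\setminus B(x_0,R))}$. Let $w_R\in H^1(\Omega)$ solve
$$\int_\Omega\nabla w_R\cdot\nabla\phi=\int_{\Omega\setminus B(x_0,R)}\nabla v\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega).$$
Then $w_R$ is Neumann-harmonic in $B(x_0,R)$. Testing with $w_R$ and with $v$ gives
$$\|\nabla w_R\|_2\le I(R),\qquad I(R)^2=\int g\,w_R. \tag{3.3}$$

**Lemma 3.3.** *If $0<\sigma<\beta(\Omega)$, then $\int_\Omega\delta^{\sigma-1}(|\nabla v|+|v|)\lesssim r^\sigma$.*

*Proof.* Choose $\beta>\sigma$ for which (1.2) holds. For $\kappa r\le R\le D$, combining (3.3), (3.2) and (1.2) gives
$$I(R)\lesssim(r/R)^\beta R^{1-d/2}.$$
By (3.2), this also holds for $r\le R\le\kappa r$.

Apply the second estimate in (3.1) to $A=\Omega(x_0,2r)$ with $R=r$. Apply it also to the sets $A=\Omega(x_0,4R)\setminus B(x_0,2R)$ with $R=2^jr\le D$, $j\ge0$, for which $E\le I(R)^2$. We obtain
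$$\int_\Omega\delta^{\sigma-1}|\nabla v|\lesssim\sum_{j\ge0}(2^jr)^\sigma2^{-j\beta}\lesssim r^\sigma .$$
Finally, (2.1) and Poincaré's inequality give $\int\delta^{\sigma-1}|v|\lesssim\|\nabla v\|_{L^1}\lesssim r^\sigma$. ∎

For a distribution $\Lambda$ on $\mathbb R^d$, let $\|\Lambda\|_{(\sigma)}$ be the least $K$ such that
$$|\Lambda(\varphi)|\le Kr^{d+\sigma}\|\nabla^2\varphi\|_\infty\qquad\text{for all }x\in\mathbb R^d,\ r>0,\ \varphi\in C_c^\infty(B(x,r)).$$
Such a $\varphi$ satisfies $\|\nabla\varphi\|_\infty\lesssim r\|\nabla^2\varphi\|_\infty$. Therefore
$$|\mathcal Lp(\varphi)|\lesssim r^d\,\|\nabla^2\varphi\|_\infty\sup_{\Omega(x,r)}|p|. \tag{3.4}$$
Since $\mathcal L1=0$, this gives
$$\|\mathcal Lp\|_{(\sigma)}\lesssim[p]_{C^\sigma}\qquad(0<\sigma<1). \tag{3.5}$$
The next proposition is the converse.

**Proposition 3.4.** *Let $0<\sigma<\beta(\Omega)$. Let $\Lambda$ be supported in $\overline\Omega$, with $\Lambda(1)=0$ and $\|\Lambda\|_{(\sigma)}<\infty$. Then there is a mean-zero $p$ with $\mathcal Lp=\Lambda$ and $\|p\|_{C^\sigma(\overline\Omega)}\lesssim\|\Lambda\|_{(\sigma)}$.*

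*Proof.* Normalize $\|\Lambda\|_{(\sigma)}=1$.

*Step 1: the whole-space potential.* Let $\Gamma$ be the fundamental solution of $-\Delta$. Let $\rho\in C_c^\infty(B(0,1))$ be radial with integral one, and let $\rho_t=t^{-d}\rho(\cdot/t)$. By the mean value property,
$$\Gamma_k:=\Gamma*(\rho_{2^{-k-1}}-\rho_{2^{-k}})\in C_c^\infty(B(0,2^{-k})),$$
and $\Gamma_k(x)=2^{k(d-2)}\Gamma_0(2^kx)$. Hence
$$|\Lambda*\Gamma_k|\lesssim2^{-k\sigma},\qquad|\nabla(\Lambda*\Gamma_k)|\lesssim2^{k(1-\sigma)}.$$
Also $\Lambda*\rho$ is bounded and compactly supported. So
$$P:=\Gamma*\Lambda=\Gamma*(\Lambda*\rho)+\sum_{k\ge0}\Lambda*\Gamma_k$$
has $C^\sigma$ norm $\lesssim1$ on any fixed ball. Since $P$ is harmonic in $U=\mathbb R^d\setminus\overline\Omega$, we get $|\nabla P|\lesssim\delta^{\sigma-1}$ on $U\cap\{\delta<D\}$. Integrating by parts in $U$,
$$\Lambda(\varphi)=-\int_{\mathbb R^d}P\,\Delta\varphi=\mathcal LP(\varphi)+\int_U\nabla P\cdot\nabla\varphi . \tag{3.6}$$

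*Step 2: reflection.* If $\phi$ is Lipschitz, compactly supported and zero on $\partial\Omega$, then $\int_U\nabla P\cdot\nabla\phi=0$. Indeed, this holds for $\phi_\varepsilon=\phi\min\{1,(\delta/\varepsilon-1)_+\}$ because $P$ is harmonic in $U$, and $\nabla\phi_\varepsilon\to\nabla\phi$ boundedly a.e.

Choose finitely many $z_j\in\partial\Omega$ and $\chi_j\in C_c^\infty(B(z_j,r_0/(1+2M)))$ with $\sum\chi_j=1$ on $\partial\Omega$. In a chart at $z_j$ let
$$\mathcal R_j(x)=(x',2h(x')-x_d).$$
This bi-Lipschitz involution fixes the graph and maps $U\cap\operatorname{supp}\chi_j$ into $\Omega$. Moreover $\delta\circ\mathcal R_j\simeq\delta$ on $\operatorname{supp}\chi_j$.

By the previous paragraph, we may replace $\varphi$ by $\sum_j\chi_j\,(\varphi\circ\mathcal R_j)$ in the last integral of (3.6). Changing variables by $\mathcal R_j$ in the $j$-th term gives
$$\Lambda(\varphi)=\mathcal LP(\varphi)+\int_\Omega(F\cdot\nabla\varphi+f\varphi),\qquad|F|+|f|\lesssim\delta^{\sigma-1},$$
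with $F$ and $f$ independent of $\varphi$. Taking $\varphi=1$ near $\overline\Omega$ shows that $\int_\Omega f=0$.

*Step 3: the correction.* Let $q_m\in H^1(\Omega)$ be the mean-zero solution of
$$\int_\Omega\nabla q_m\cdot\nabla\phi=\int_{\Omega\cap\{\delta>1/m\}}\big(F\cdot\nabla\phi+f(\phi-\phi_\Omega)\big)\qquad\text{for all }\phi\in H^1(\Omega).$$
Let $g$ be an atom of order $0$ at $(x_0,r)$, and test with $\phi=Ng$. Lemma 3.3 gives $|\int q_mg|\lesssim r^\sigma$. By (F2), $\|q_m\|_{C^\sigma}\lesssim1$ uniformly in $m$, so a subsequence converges uniformly to some $q$ with $\|q\|_{C^\sigma}\lesssim1$.

Since $\mathcal Lq_m(\varphi)=\int_\Omega\nabla q_m\cdot\nabla\varphi$, passing to the limit gives $\mathcal Lq(\varphi)=\int_\Omega(F\cdot\nabla\varphi+f\varphi)$. Take $p=P-P_\Omega+q$. ∎

## 4. Freezing the velocity

In a chart, write $a=(a',a_d)$ and $\tilde\varphi(x')=\varphi(x',h(x'))$.

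**Lemma 4.1.** *Let $u\in X^\theta$, $a\in\mathbb R^d$ and $\varphi\in C^1(\overline\Omega)\cap W^{2,1}(\Omega)$. Then*
$$\Lambda_u(\varphi)=\int_\Omega(u-a)\otimes(u-a):\nabla^2\varphi-Q_a(\varphi). \tag{4.1}$$
*If moreover $\varphi$ is supported in $B(z,4r_0)$ with $z\in\partial\Omega$, then in a chart at $z$,*
$$\Big|Q_a(\varphi)-\int_{\mathbb R^{d-1}}(a'\cdot\nabla h)(a'\cdot\nabla\tilde\varphi)\,dx'\Big|\lesssim\int_{\partial\Omega}|u-a|^2|\nabla\varphi| . \tag{4.2}$$

*Proof.* By (F4), it suffices to prove (4.1) for smooth $\varphi$. Expand the product. Both mixed terms equal $-\int_\Omega u\cdot\nabla(a\cdot\nabla\varphi)=0$. By the divergence theorem, $\int_\Omega a\otimes a:\nabla^2\varphi=Q_a(\varphi)$. This proves (4.1).

For (4.2), put $m=a'\cdot\nabla h-a_d$. On the graph,
$$(a\cdot n)\,dS=m\,dx',\qquad a\cdot\nabla\varphi=a'\cdot\nabla\tilde\varphi-m\,\partial_d\varphi .$$
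Since $\int a'\cdot\nabla\tilde\varphi\,dx'=0$, it follows that
$$Q_a(\varphi)=\int(a'\cdot\nabla h)(a'\cdot\nabla\tilde\varphi)\,dx'-\int m^2\,\widetilde{\partial_d\varphi}\,dx'.$$
Finally, $|m|\lesssim|a\cdot n|=|(a-u)\cdot n|\le|u-a|$ almost everywhere. ∎

**Proof of Theorem B.** Uniqueness is Lemma 3.2. The distribution $\Lambda_u$ is supported in $\overline\Omega$ and $\Lambda_u(1)=0$. By Proposition 3.4 and (3.5), it therefore suffices to estimate $\|\Lambda_u\|_{(\sigma)}$.

Let $\varphi\in C_c^\infty(B)$, where $B=B(x,r)$ meets $\overline\Omega$. If $B\subset\Omega$, use (4.1) with $a=u(x)$; then $Q_a(\varphi)=0$. Otherwise pick $z\in B\cap\partial\Omega$, so that $B\subset B(z,2r)$, and use $a=u(z)$.

(1) The quantity $|u-a|^2$ on $\Omega\cap B$ is $\lesssim\|u\|_\infty[u]_{C^\sigma}r^\sigma$. The same bound holds for $|a|\,|a\cdot n|=|a|\,|(a-u)\cdot n|$ on $\partial\Omega\cap B$. Hence $\|\Lambda_u\|_{(\sigma)}\lesssim\|u\|_\infty[u]_{C^\sigma}$. Since $\beta(\Omega)>0$, this also proves existence.

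(2) Since $\sigma\le2\theta$ and $\Omega$ is bounded, $|u-a|^2\lesssim[u]_{C^\theta}^2r^\sigma$ on $\Omega\cap B$. So (4.1) gives
$$\|\Lambda_u\|_{(\sigma)}\lesssim K_\sigma(u)+[u]_{C^\theta}^2 .$$
The same identity on balls centred at boundary points gives $K_\sigma(u)\lesssim\|\Lambda_u\|_{(\sigma)}+[u]_{C^\theta}^2$.

(3) Here $\beta(\Omega)=1$, and we choose $a$ differently when $B$ meets $\partial\Omega$. By compactness there is $r_1>0$ such that, for $r\le r_1$, the closed facets meeting $B$ have a common point.

Hoffman's bound [H] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining constraints. There are finitely many families of facets, so there is a common point $z^*$ with $|z^*-z|\lesssim r$. By continuity, $a=u(z^*)$ is tangent to every facet meeting $B$. Hence $Q_a(\varphi)=0$, and (4.1) gives
$$|\Lambda_u(\varphi)|\lesssim\|u\|_{C^\theta}^2\,r^{d+2\theta}\|\nabla^2\varphi\|_\infty .$$
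For $r>r_1$ this bound is immediate from the definition of $\Lambda_u$. ∎

**Proof of Theorem A(1) for $\sigma<1$.** Here $\beta(\Omega)=1$ and $n\in C^\sigma(\partial\Omega)$. For $y,z\in\partial\Omega$,
$$|u(z)\cdot n(y)|=|u(z)\cdot(n(y)-n(z))|\lesssim\|u\|_\infty|y-z|^\sigma .$$
Thus $K_\sigma(u)\lesssim\|u\|_\infty^2$, and Theorem B(2) applies. ∎

## 5. Proof of Theorem A(1) for $1\le\sigma<2$

Assume $\|u\|_{C^\theta}\le1$ and write $p=p_u$. Fix $\gamma\in(\sigma-1,1)$. Then $\Omega$ is $C^{1,\gamma}$. By Theorem B(1), $\|p\|_{L^1}\lesssim1$. So by (F2) it suffices to prove
$$\Big|\int pg\Big|\lesssim r^\sigma \tag{5.1}$$
for every atom $g$ of order $1$ at $(x_0,r)$. Put $v=Ng$ and $\mu(y)=r+|y-x_0|$.

*Step 1: decay of $v$.* Let $2\kappa r\le R\le D$. Suppose that $w\in H^1(\Omega)$ satisfies $\int_\Omega\nabla w\cdot\nabla\phi=c\int_\Omega\phi$ for all $\phi\in C_c^\infty(B(x_0,R))$, with $c$ constant. Subtract from $w$ its first-order Taylor polynomial at $x_0$. By (F3) and the curves of (F1),
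$$\Big|\int gw\Big|\lesssim r^{1+\gamma}R^{-\gamma}\big(R^{-d/2}\|\nabla w\|_2+R|c|\big). \tag{5.2}$$
Apply this to $w_R$ in (3.3), and use (3.2) when $R\le2\kappa r$. This gives
$$I(R)\lesssim r^{1+\gamma}R^{-\gamma-d/2}\qquad(R\ge r). \tag{5.3}$$

Next let $f=v\,1_{\Omega\setminus B(x_0,r_0)}$ and $w=N(f-f_\Omega)$. Since $v_\Omega=0$, we have $\|f\|_2^2=\int\nabla w\cdot\nabla v=\int gw$. If $2\kappa r\le r_0$, then (5.2) with $R=r_0$ gives $\|f\|_2\lesssim r^{1+\gamma}$. For larger $r$ the same bound follows from (3.2). Together with (5.3),
$$\|v\|_{L^2(\Omega\setminus B(x_0,r_0))}+\|\nabla v\|_{L^2(\Omega\setminus B(x_0,r_0))}\lesssim r^{1+\gamma}. \tag{5.4}$$

For $y\in\overline\Omega$, write $\mu=\mu(y)$ and apply (F3) to $v$ on $B(y,\mu/4)$. If $\mu\le4r$, use (3.2) and $|g|\le r^{-d}$. If $\mu>4r$, the ball misses $B(x_0,\mu/2)$, so $g=0$ there and (5.3) applies. In both cases,
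$$|\nabla v(y)|+\mu^\gamma[\nabla v]_{C^\gamma(\Omega(y,\mu/8))}\lesssim r^{1+\gamma}\mu^{-d-\gamma}. \tag{5.5}$$

*Step 2: weighted bounds.* For $y\in\Omega$ let $s=s(y)=\min\{\delta(y),\mu(y)\}/16$. Apply the interior $H^2$ estimate to $v$ minus an affine function. By (5.5),
$$s^{-d}\int_{B(y,s)}|\nabla^2v|\lesssim s^{-1}\operatorname*{osc}_{B(y,2s)}\nabla v+\|g\|_{L^\infty(B(y,2s))}\lesssim s^{\gamma-1}r^{1+\gamma}\mu^{-d-2\gamma}.$$
Here the term with $g$ is present only when $\mu\le4r$.

On each ball $B(y,s(y))$, the functions $s$ and $\mu$ are comparable to their values at $y$. Cover $\Omega$ by such balls with bounded overlap. By (F1), $\int_{\Omega\cap\{\mu\simeq R\}}s^{\gamma-1}\lesssim R^{d+\gamma-1}$. Hence
$$\int_\Omega\mu^\sigma|\nabla^2v|\lesssim r^{1+\gamma}\int_\Omega\mu^{\sigma-d-2\gamma}s^{\gamma-1}\lesssim r^{1+\gamma}\sum_{j\ge0}(2^jr)^{\sigma-1-\gamma}\lesssim r^\sigma. \tag{5.6}$$
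Similarly, (5.5) gives
$$\int_{\partial\Omega}\mu^\sigma\log\frac{2\mu}r\,|\nabla v|\lesssim r^{1+\gamma}\sum_{j\ge0}(1+j)(2^jr)^{\sigma-1-\gamma}\lesssim r^\sigma. \tag{5.7}$$

In particular $v\in C^1(\overline\Omega)\cap W^{2,1}(\Omega)$, with $-\Delta v=g$ and $\partial_nv=0$. Put $a=u(x_0)$, so that $|u-a|^2\lesssim\mu^\sigma$. By (1.1), (4.1) and (5.6),
$$\int pg=\mathcal Lp(v)=\Lambda_u(v)=-Q_a(v)+O(r^\sigma).$$

*Step 3: localization.* If $\delta(x_0)\ge r_0$, then (5.5) gives $|Q_a(v)|\lesssim r^{1+\gamma}\lesssim r^\sigma$, and (5.1) follows.

Otherwise pick $z\in\partial\Omega$ with $|z-x_0|<r_0$ and a chart at $z$. Take $\chi\in C_c^\infty(B(z,3r_0))$ equal to $1$ on $B(z,2r_0)$. By (5.4) and (2.1),
$$\|(1-\chi)v\|_{W^{1,1}(\Omega)}+\|v\nabla\chi\|_{L^1(\partial\Omega)}\lesssim r^{1+\gamma}. \tag{5.8}$$
Together with (5.5), this gives $|Q_a((1-\chi)v)|\lesssim r^{1+\gamma}$. Since $r^{1+\gamma}\log(2D/r)\lesssim r^\sigma$, it also shows that (5.7) holds with $\varphi:=\chi v$ in place of $v$. By (4.2), it remains to prove
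$$\Big|\int k\,(a'\cdot\nabla\tilde\varphi)\,dx'\Big|\lesssim r^\sigma,\qquad\text{where }k=a'\cdot\nabla h,\quad\|k\|_{C^\sigma_*}\lesssim1. \tag{5.9}$$

*Step 4: the curvature term.* Let $B'_j\subset\mathbb R^{d-1}$ be the ball of radius $2^jr$ about $x_0'$. By (F2) there are affine functions $\ell_j$ with $|k-\ell_j|\lesssim(2^jr)^\sigma$ on $B'_j$. Then $|\ell_{j+1}-\ell_j|\lesssim(2^jr)^\sigma$ on $B_j'$. Since this difference is affine and $\sigma\ge1$, for $J>j$ we have
$$|\ell_{j+1}-\ell_j|\lesssim(2^jr)^{\sigma-1}2^Jr\le(2^Jr)^\sigma\quad\text{on }B'_J.$$
Summing in $j$ gives $|k-\ell_0|\lesssim(1+J)(2^Jr)^\sigma$ on $B'_J$. Taking $2^Jr\simeq\mu(y)$, and then $2^Jr\simeq D$, we obtain
$$|k(y')-\ell_0(y')|\lesssim\mu(y)^\sigma\log\frac{2\mu(y)}r,\qquad|\nabla\ell_0|\lesssim\log\frac{2D}r .$$
By (5.7) for $\varphi$, the contribution of $k-\ell_0$ to (5.9) is $O(r^\sigma)$. The contribution of $\ell_0$ is
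$$\int\ell_0\,(a'\cdot\nabla\tilde\varphi)\,dx'=-(a'\cdot\nabla\ell_0)\int\tilde\varphi\,dx'=(a'\cdot\nabla\ell_0)\int_\Omega\partial_d(\chi v).$$
Because $g$ has order $1$,
$$\int_\Omega\partial_dv=\int_\Omega\nabla v\cdot\nabla x_d=\int_\Omega g\,x_d=0 .$$
Hence $\int_\Omega\partial_d(\chi v)=-\int_\Omega\partial_d((1-\chi)v)$. By (5.8), the contribution of $\ell_0$ is $O(r^{1+\gamma}\log(2D/r))=O(r^\sigma)$. This proves (5.9), and therefore (5.1). ∎

## 6. Necessity: proof of Theorem A(2) and A(3)

In this section constants may depend on the given fields and their pressures.

**Proposition 6.1.** *Let $\Omega$ be Lipschitz and $0<\sigma\le2\theta$. Fix a chart at $z_0\in\partial\Omega$. Suppose that $u^1,\dots,u^{d-1}\in X^\theta$ have pressures in $C^\sigma_*(\overline\Omega)$. Suppose also that on $\partial\Omega$ near $z_0$ their horizontal parts are $(u^i)'=\lambda_ie_i$, with functions $\lambda_i$ bounded away from zero. Then, near $z_0'$, $h$ coincides with a function whose gradient lies in $C^\sigma_*(\mathbb R^{d-1})$.*

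*Proof.* We treat $\sigma<1$ and $\sigma\ge1$ together. When $\sigma\ge1$, we may assume that the result is already proved for the exponent $\sigma/2<1$. So in that case $\nabla h\in C^{\sigma/2}$ near $z_0'$.

*Step 1: testing the equation.* Let $\psi$ be smooth, compactly supported in the unit ball of $\mathbb R^{d-1}$, and of mean zero. We claim that, for $y$ near $z_0'$ and small $r$,
$$\Big|\int h(y+r\xi)\,\Delta\psi(\xi)\,d\xi\Big|\le C_\psi\,r^{1+\sigma}. \tag{6.1}$$
Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-M,M]$. Put $z=(y,h(y))$ and
$$\varphi(x)=\psi\Big(\frac{x'-y}r\Big)\,\zeta\Big(\frac{x_d-h(y)}r\Big).$$
Then $\varphi$ is supported in $B(z,Cr)$, and $\tilde\varphi(x')=\psi((x'-y)/r)$. Apply Lemma 4.1 to $u^i$ with $a=u^i(z)$, and integrate by parts in $x'$:
$$\Lambda_{u^i}(\varphi)=\lambda_i(z)^2\,r^{d-3}\int h(y+r\xi)\,\partial_i^2\psi(\xi)\,d\xi+O(r^{d-2+2\theta}). \tag{6.2}$$

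Let $p=p_{u^i}$. By (F2), choose a polynomial $\ell$ of degree at most $\lfloor\sigma\rfloor$ with $|p-\ell|\lesssim r^\sigma$ on $\Omega(z,Cr)$. By (3.4),
$$\Lambda_{u^i}(\varphi)=\mathcal Lp(\varphi)=\mathcal L\ell(\varphi)+O(r^{d-2+\sigma}).$$
If $\sigma<1$, then $\ell$ is constant and $\mathcal L\ell=0$.

If $\sigma\ge1$, let $b=\nabla\ell$. Since $p\in C^{\sigma/2}$ and $\Omega(z,Cr)$ contains a ball of radius $\simeq r$, we have $|b|\lesssim r^{\sigma/2-1}$. Since $\tilde\varphi$ has mean zero,
$$\mathcal L\ell(\varphi)=\int_{\partial\Omega}(b\cdot n)\,\varphi=\int b'\cdot\big(\nabla h(x')-\nabla h(y)\big)\,\tilde\varphi\,dx'=O\big(r^{\sigma/2-1}\,r^{\sigma/2}\,r^{d-1}\big).$$

In both cases $\Lambda_{u^i}(\varphi)=O(r^{d-2+\sigma})$. Divide (6.2) by $\lambda_i(z)^2r^{d-3}$ and sum over $i$ to obtain (6.1).

*Step 2: reconstructing $h$.* Choose a smooth radial function $\rho$, compactly supported in the unit ball of $\mathbb R^{d-1}$, with $\int\rho=1$ and $\int|\xi|^2\rho=0$. Write $\rho_t=t^{1-d}\rho(\cdot/t)$.

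The function $\rho_{1/2}-\rho$ is radial with mean zero. It therefore equals $\Delta\psi$ for a smooth radial $\psi$ compactly supported in the unit ball. Moreover $2(d-1)\int\psi=\int|\xi|^2\Delta\psi=0$, so $\psi$ has mean zero.

Let $t_k=2^{-k}t_0$ with $t_0$ small. Then
$$h=h*\rho_{t_0}+\sum_{k\ge0}h_k,\qquad h_k(y)=\int h(y+t_k\xi)\,\Delta\psi(\xi)\,d\xi .$$
Applying (6.1) to $\psi$ and its derivatives gives $|\nabla^mh_k|\lesssim t_k^{1+\sigma-m}$ near $z_0'$, for $0\le m\le3$. If $\chi$ is a cutoff with small support that equals $1$ near $z_0'$, then $\chi h_k$ satisfies the same bounds on all of $\mathbb R^{d-1}$.

Consequently $\nabla(\chi h)$ is bounded and continuous, and its second differences with step $\xi$ are at most
$$C|\xi|^\sigma+C\sum_k\min\{t_k^\sigma,\ t_k^{\sigma-2}|\xi|^2\}\lesssim|\xi|^\sigma .$$
Thus $\nabla(\chi h)\in C^\sigma_*$. ∎

**Proof of Theorem A(2).** Fix $z_0\in\partial\Omega$ and a chart with $\nabla h\in C^\theta$. Take $\chi\in C_c^\infty(B(z_0,r_0))$ equal to $1$ near $z_0$. Put
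$$\Phi=\chi(x)\,(x_d-h(x')),\qquad u^i=(\partial_d\Phi)\,e_i-(\partial_i\Phi)\,e_d\qquad(1\le i\le d-1).$$
These fields are $C^\theta$ and divergence-free. On $\partial\Omega$ they equal $\chi\,(e_i+\partial_ih\,e_d)$, which is tangent. So $u^i\in X^\theta$, and Proposition 6.1 applies with $\lambda_i=1$. ∎

**Proof of Theorem A(3).** In a chart, tangency and continuity give $|u_2|\le M|u_1|$ on $\partial\Omega$. So $u(z_0)\ne0$ implies that $u_1$ is bounded away from zero near $z_0$. Apply Proposition 6.1 with $u^1=u$. ∎

## 7. Sharpness and the Euler equations

Let $(\varrho,\omega)$ be polar coordinates in the $(x_1,x_2)$-plane, and write $\nabla^\perp\Phi=(-\partial_2\Phi,\partial_1\Phi,0,\dots,0)$.

**Proof of Corollary C.** The positive statement follows from Theorem B(1) if $\alpha\le\theta$, and from Theorem A(1) if $\alpha>\theta$.

Suppose $s<2\theta$, so that $s=\max\{\theta,\alpha\}$. The convex domain $\{\sum_i|x_i|^{1+s}<1\}$ is of class $C^{1,s}$, hence both $C^{1,\alpha}$ and $C^{1,\theta}$. It is not of class $C_*^{1+\sigma}$ for any $\sigma>s$. By Theorem A(2), for each $\sigma\in(s,2\theta]$ some $u\in X^\theta$ has $p_u\notin C^\sigma_*$.

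Suppose $s=2\theta$. Let $\Omega$ be the unit ball, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $0$. Put $u=\nabla^\perp(\chi\varrho^{1+\theta})\in X^\theta$. Near $0$ we have $\operatorname{div}(u\otimes u)=-\nabla p_0$, where $p_0=\frac{(1+\theta)^2}{2\theta}\varrho^{2\theta}$. So $p_u-p_0$ is harmonic near $0$, and $p_u$ is no better than $C^{2\theta}$. ∎

**Example 1: steady Euler flows.** Let $\Omega\subset\mathbb R^2$ be $C^{1,\theta}$. Let $-\Delta\Phi=1$ in $\Omega$ with $\Phi=0$ on $\partial\Omega$. Then $u=\nabla^\perp\Phi\in X^\theta$ by [GT, Theorem 8.34]. By Hopf's lemma, which holds in $C^{1,\theta}$ domains, $u\neq0$ on $\partial\Omega$.

The field $u$ is a steady Euler flow with pressure $-\frac12|u|^2-\Phi$. This equals $p_u$ up to a constant, by Proposition 7.1 below. By Theorem A, it lies in $C^{2\theta}_*(\overline\Omega)$ if and only if $\Omega$ is of class $C_*^{1+2\theta}$.

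**Example 2: at $\theta=\frac12$ the pressure need not be Lipschitz.** With $\Omega$ the unit ball and $\chi$ as above, let $\Phi=\varrho^{3/2}(1+\cos\omega)$ and $u=\nabla^\perp(\chi\Phi)\in X^{1/2}$. Then $u\otimes u\in W^{2,1}$, and near $0$,
$$\Delta p_u=2(\Phi_{11}\Phi_{22}-\Phi_{12}^2)=\varrho^{-1}\Big(\tfrac{19}8+3\cos\omega+\tfrac58\cos2\omega\Big).$$
Up to a harmonic function, $p_u$ therefore equals $\frac32x_1\log\varrho+\frac{19}8\varrho-\frac5{24}\varrho\cos2\omega$ near $0$. This is not Lipschitz.

**Example 3: re-entrant corners limit the exponent.** Let $\frac12<\lambda<1$ and $\Omega=\{0<\varrho<1,\ 0<\omega<\pi/\lambda\}\subset\mathbb R^2$. For divergence-free $u\in C_c^\infty(\Omega)$, the pressure is the variational solution $N(\operatorname{div}\operatorname{div}(u\otimes u))$. Separation of variables and Green's formula give, for small $\varrho$,
$$\int_0^{\pi/\lambda}p_u\cos(\lambda\omega)\,d\omega=\frac{\varrho^\lambda}{2\lambda}\int_\Omega u\otimes u:\nabla^2H,\qquad H=(\varrho^\lambda+\varrho^{-\lambda})\cos\lambda\omega .$$
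Choose a unit vector $e$ and a nonzero $\chi\in C_c^\infty(\Omega)$ with $\partial_e^2H>0$ on $\operatorname{supp}\chi$. Put $u=\nabla^\perp\big(m^{-1}\chi\sin(m\,e^\perp\!\cdot x)\big)$. As $m\to\infty$, the last integral tends to $\frac12\int\chi^2\,\partial_e^2H>0$. So for large $m$, $p_u\notin C^\sigma$ for any $\sigma>\lambda$.

Hence the estimate $p_u\in C^\theta$ holds in all planar Lipschitz domains exactly when $\theta\le\frac12$.

Finally, we check that (1.1) selects the physical pressure even in rough domains.

**Proposition 7.1.** *Let $\Omega$ be Lipschitz. Let $u$ be measurable, with $u(t)\in X^\theta$ for a.e. $t$ and $\int_0^T\|u(t)\|_{C^\theta}^2\,dt<\infty$. Suppose that*
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla\Pi=0\quad\text{in }\mathcal D'(\Omega\times(0,T))$$
*for some distribution $\Pi$. Then $\nabla\Pi=\nabla p$, where $p(t)=p_{u(t)}$.*

*Proof.* Fix $0<\sigma<\min\{\theta,\beta(\Omega)\}$. By Theorem B(1), compactness and uniqueness, the map $u\mapsto p_u$ is continuous in the uniform norm on bounded subsets of $X^\theta$. So $p$ is measurable, and $\int_0^T\|p(t)\|_{C^\sigma}dt<\infty$.

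For $\eta\in C_c^\infty(0,T)$ put
$$S=\int\eta\,u\otimes u\,dt,\qquad w=-\int\eta'u\,dt,\qquad\bar p=\int\eta\,p\,dt,\qquad\bar\Pi=\langle\Pi,\eta\rangle .$$
Then $w\in X^\theta$, $Sn=0$ a.e. on $\partial\Omega$, and $w+\operatorname{div}S+\nabla\bar\Pi=0$. By (1.1), $H=\bar\Pi-\bar p$ is harmonic in $\Omega$, and
$$\nabla H=-w-\operatorname{div}(S+\bar p\,\mathrm{Id}).$$
Convolve this identity at $x$ with a radial mollifier of radius $\delta(x)/2$. Since $S$ and $\bar p$ are $C^\sigma$, we get $|\nabla H|\le C\delta^{\sigma-1}$. Integrating along vertical lines in the charts shows that $H$, and hence $\bar\Pi$, is continuous on $\overline\Omega$.

Now apply the divergence theorem from (F4) to $(S+\bar\Pi\,\mathrm{Id})\nabla\varphi$. Since $\int_\Omega w\cdot\nabla\varphi=0$ and $Sn=0$,
$$\mathcal L\bar\Pi(\varphi)=\int_\Omega S:\nabla^2\varphi=\mathcal L\bar p(\varphi).$$
By Lemma 3.2, $H$ is constant. As $\eta$ is arbitrary, $\nabla\Pi=\nabla p$. ∎

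As a consequence, the energy conservation theorem of Bardos–Titi [BT1] extends from $C^2$ domains to Lipschitz domains, with no hypothesis on the pressure.

**Corollary 7.2.** *If in addition $\theta>\frac13$ and $\int_0^T\|u(t)\|_{C^\theta}^3\,dt<\infty$, then $\int_\Omega|u(t)|^2$ is a.e. equal to a constant.*

*Proof.* By Theorem B, $p\in L^{3/2}(0,T;C(\overline\Omega))$. The local form of the Constantin–E–Titi theorem [CET, DR, BTW] then gives
$$\partial_t\tfrac12|u|^2+\operatorname{div}\big((\tfrac12|u|^2+p)u\big)=0\quad\text{in }\mathcal D'(\Omega\times(0,T)).$$
For $\eta\in C_c^\infty(0,T)$, the field $V=\int\eta\,(\frac12|u|^2+p)u\,dt$ is continuous on $\overline\Omega$ and tangent to $\partial\Omega$. Its divergence is $\frac12\int\eta'|u|^2dt$. The divergence theorem gives $\int\eta'(t)\int_\Omega|u|^2\,dx\,dt=0$. ∎
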